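\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathbf m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Simple $n$-Lie algebras in prime characteristic]
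{The classification of simple $n$-Lie algebras in characteristic $p>n+1$ via 2-cocycles and transposed Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poisson algebras and transposed Poisson algebras lead to $n$-Lie algebras through Jacobian and Wronskian determinants. We prove that these two constructions account for all finite-dimensional simple $n$-Lie algebras, $n\ge3$, over an algebraically closed field of characteristic $p>n+1$, and we list these algebras up to isomorphism. They are the vector product algebra and three infinite series of Cartan type. For 3-Lie algebras this covers every characteristic $p>3$. The proof rests on the existence of a skew-symmetric 2-cocycle of rank two. Commutative 2-cocycles of rank one then separate the algebras of transposed Poisson origin from the others.
\end{abstract}

\subjclass[2020]{17A42, 17B50, 17B63, 17B66}
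\keywords{$n$-Lie algebra; transposed Poisson algebra; commutative 2-cocycle; simple algebra; prime characteristic}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is to classify the finite-dimensional simple $n$-Lie algebras in characteristic $p>n+1$, and to decide which of them come from transposed Poisson algebras.

\subsection{Transposed Poisson algebras and $n$-Lie algebras}

\begin{defi}(\cite{Fil85,BBGW})
An \textbf{$n$-Lie algebra} is a vector space $A$ with an alternating $n$-linear bracket for which every operator $a\mapsto[x_1,\dots,x_{n-1},a]$ is a derivation. These operators span the Lie algebra $L(A)$ of \textbf{inner derivations}. We call $A$ \textbf{simple} if it is an irreducible $L(A)$-module and its bracket is nonzero. A \textbf{transposed Poisson $n$-Lie algebra} is an $n$-Lie algebra with a commutative associative product such that
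\[
n\,z\cdot[x_1,\dots,x_n]=\sum_{i=1}^n[x_1,\dots,z\cdot x_i,\dots,x_n],\qquad\forall z,x_1,\dots,x_n\in A.
\]
\end{defi}

For $n=2$ these are the transposed Poisson algebras. One of the reasons for introducing them in \cite{BBGW} was that they produce 3-Lie algebras, as certain Poisson algebras do. The basic instances of the two constructions are as follows.

\begin{ex}(\cite{Fil85,Dzh02,BBGW})\label{ex:det}
Let $\partial_1,\partial_2,\dots$ be commuting derivations of a commutative associative algebra. Put
\[
\Jac(f_1,\dots,f_n)=\det\begin{pmatrix}\partial_1f_1&\cdots&\partial_1f_n\\ \vdots&&\vdots\\ \partial_nf_1&\cdots&\partial_nf_n\end{pmatrix},\quad
\Wr(f_1,\dots,f_n)=\det\begin{pmatrix}f_1&\cdots&f_n\\ \partial_1f_1&\cdots&\partial_1f_n\\ \vdots&&\vdots\\ \partial_{n-1}f_1&\cdots&\partial_{n-1}f_n\end{pmatrix}.
\]
The product of $\Jac$ with any fixed element is an $n$-Lie bracket obeying the Leibniz rule. The bracket $\Wr$ gives a transposed Poisson $n$-Lie algebra.
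\end{ex}

It is natural to ask whether simple $n$-Lie algebras can arise in any other way when $n\geq 3$.

\subsection{Simple $n$-Lie algebras}

Over an algebraically closed field of characteristic zero, Ling \cite{Ling} proved that the only finite-dimensional simple $n$-Lie algebra is the vector product algebra $O^n$ of dimension $n+1$. Cantarini and Kac \cite{CK} showed that the linearly compact ones are $O^n$ and three further algebras $S^n$, $W^n$ and $SW^n$. Recent work on infinite-dimensional simple $n$-Lie algebras includes \cite{CCOT,COT,Mas}.

In prime characteristic there are infinitely many finite-dimensional examples. Series of them were constructed by Pozhidaev \cite{Poz98,Poz99} and Dzhumadil'daev \cite{Dzh02}. To our knowledge, no classification has been available for any $n\ge3$ in any characteristic $p>3$. Ling's argument relies on the representation theory of reductive Lie algebras in characteristic zero. The argument of \cite{CK} relies on a classification of simple Lie superalgebras which has no modular counterpart.

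To state our result, let $\cO_r$ be the algebra of formal divided power series in $x_1,\dots,x_r$, with its partial derivatives $\partial_i$. For a tuple $\m$ of $r$ positive integers put $\tau=(p^{m_1}-1,\dots,p^{m_r}-1)$. Let $\cO(r;\m)\subset\cO_r$ be the span of the monomials $x^{(a)}$ with $a\le\tau$. The last term of the derived series of an algebra $C$ is denoted by $C^{(\infty)}$.

\begin{ex}\label{ex:list}
\begin{enumerate}
\item $W^n(\m)$ is the space $\cO(n-1;\m)$ with the bracket $\Wr$.
\item $SW^n(m)$ is the space $\cO(1;m)^{n-1}$ of column vectors with the bracket
\begin{equation}\label{eq:SW}
[g_1,\dots,g_n]=\sum_{i=1}^n(-1)^{n-i}\det(g_1,\dots,\widehat{g_i},\dots,g_n)\,\partial g_i .
\end{equation}
\item Let $J\in\cO_n$ be one of the series
\begin{equation}\label{eq:J}
1,\qquad 1-x^{(\tau)},\qquad \exp\big(x_l^{(p^{m_l})}\big)\quad(1\le l\le n),
\end{equation}
where $\exp f=\sum_j f^{(j)}$. Choose $k$ with $k(n-1)\equiv1\pmod p$ and put $u=J^k$, so that $u^{n-1}=J$. Since $u^{-1}\partial_iu\in\cO(n;\m)$, the space $u\,\cO(n;\m)$ is closed under the bracket $J^{-1}\Jac$. With $C=(u\,\cO(n;\m))^{(\infty)}$, we set $S^n(\m;J)=C/(C\cap\K)$.
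\end{enumerate}
\end{ex}

We write $W(r;\m)=\bigoplus_i\cO(r;\m)\partial_i$ and $S(r;\m;J)=\{D\in W(r;\m)\mid \dv(JD)=0\}$ for the Witt and special Lie algebras.

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $\K$ be algebraically closed of characteristic $p>n+1$. The finite-dimensional simple $n$-Lie algebras over $\K$ are exactly
\[
O^n,\qquad SW^n(m),\qquad W^n(\m),\qquad S^n(\m;J).
\]
The four families are disjoint, and the algebras $SW^n(m)$ are pairwise non-isomorphic. The inner derivations of $W^n(\m)$ and $S^n(\m;J)$ form the simple Lie algebras $W(n-1;\m)$ and $S(n;\m;J)^{(\infty)}$. Two members of either of these two families are isomorphic if and only if their Lie algebras of inner derivations are.
\end{thm}

The isomorphisms among the Lie algebras in question are known \cite{Wil71,Wil80}. Theorem~\ref{thm:main} is the $n$-ary counterpart of the Block--Wilson--Strade--Premet classification \cite{PS,Str}, which our proof uses. We do not treat $p\le n+1$, where further brackets are known to exist \cite{Dzh05}.

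\subsection{Commutative and skew-symmetric 2-cocycles}

Liu and Bai \cite{LB} found that invariant bilinear forms are too restrictive for transposed Poisson algebras, and based their bialgebra theory on commutative 2-cocycles instead. The following $n$-ary version of this notion organizes our proof. For $x_1,\dots,x_n\in A$ we always write
\[
X_i=(-1)^{n-i}x_1\wedge\dots\wedge\widehat{x_i}\wedge\dots\wedge x_n,\quad\text{so that}\quad [X_i,b]=[x_1,\dots,x_{i-1},b,x_{i+1},\dots,x_n].
\]

\begin{defi}
A bilinear map $\mathcal B$ on an $n$-Lie algebra $A$ is a \textbf{2-cocycle} if
\begin{equation}\label{eq:coc}
\mathcal B([x_1,\dots,x_n],b)=\sum_{i=1}^n\mathcal B([X_i,b],x_i),\qquad\forall x_1,\dots,x_n,b\in A.
\end{equation}
A symmetric 2-cocycle is called \textbf{commutative}. A nonzero $\lambda\in A^*$ is \textbf{null} if $\lambda\otimes\lambda$ is a 2-cocycle, or equivalently if $\ker\lambda$ is a subalgebra.
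\end{defi}

For $n=2$, the relation between commutative 2-cocycles and subalgebras of codimension one was observed in \cite{DZ}. The main step of this paper shows that every simple algebra has a skew-symmetric 2-cocycle of rank two. This plays the role that decomposability \cite{Gau} plays for Nambu--Poisson tensors, although no commutative product is given. From such a cocycle we construct an embedding into one of the algebras of Example~\ref{ex:det}. Commutative 2-cocycles decide which one.

\begin{cor}\label{cor:TP}
Under the assumptions of Theorem~\ref{thm:main}, the following conditions on a finite-dimensional simple $n$-Lie algebra $A$ are equivalent:
\begin{enumerate}
\item $A$ has a commutative 2-cocycle of rank one.
\item $A$ embeds into the transposed Poisson $n$-Lie algebra $(\cO_{n-1},\Wr)$.
\item $A$ is isomorphic to $O^n$, $SW^n(m)$ or $W^n(\m)$.
\end{enumerate}
\end{cor}

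\subsection{Layout of the paper}

In Section~\ref{S2}, we pass from a 2-cocycle of rank two to a realization by divided power series. In Section~\ref{S3}, we prove that such a cocycle exists on every simple algebra. In Section~\ref{S4}, we identify the image of the realization and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:TP}. Two lemmas of linear algebra are proved in the Appendix.

From now on $n\ge3$, and $\K$ is algebraically closed of characteristic $p>n+1$. In particular $p\geq5$. Algebras other than $\cO_r$ and its vector fields are finite-dimensional.

\section{2-cocycles and realizations}\label{S2}

We first record some identities for inner derivations. Then we study spaces of functionals all of whose wedge products are 2-cocycles. Finally we use them to map an $n$-Lie algebra to divided power series.

\subsection{Basic identities}

For $X\in\Lambda^{n-1}A$ put $\ad(X)a=[X,a]$. For $\phi\in A^*$ and $D\in\End(A)$ put $\phi D=\phi\circ D$, and let $d\phi$ be the $n$-form $\phi([-,\dots,-])$. A bilinear form $\sum\phi_j\otimes\psi_j$ is a 2-cocycle if and only if $\sum\psi_j\wedge d\phi_j=0$. Derivations of $A$ take 2-cocycles to 2-cocycles.

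Recall the Pl\"ucker criterion: an alternating form $\eta$ is decomposable if and only if $\eta(Y,-)\wedge\eta=0$ for all the 1-forms $\eta(Y,-)$.

\begin{lem}\label{lem:id}
Let $A$ be an $n$-Lie algebra of any dimension and $Y\in\Lambda^{n-2}A$.
\begin{enumerate}
\item\label{it:id1} The map $(a,b)\mapsto[a,b,Y]$ is a 2-cocycle.
\item\label{it:id2} For $x_1,\dots,x_n\in A$,
\begin{equation}\label{eq:quad}
\sum_i\ad(X_i)\ad(x_i\wedge Y)=\ad([x_1,\dots,x_n]\wedge Y)=-\sum_i\ad(x_i\wedge Y)\ad(X_i).
\end{equation}
In particular, $\ad(\Lambda^{n-1}C)$ is a perfect Lie algebra for every perfect subalgebra $C\subset A$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:id1}). This is well known in characteristic zero, and we need only control denominators. Let $\mathcal V$ be the lattice spanned by the multilinear double brackets in $2n-1$ letters, subject only to skew-symmetry. Let $\varphi\in\End(\mathcal V)$ send a double bracket to the defining relation obtained by expanding it by the derivation rule. By \cite[Section 2]{FHSW}, $\mathcal V\otimes\mathbb C$ is the sum of the Specht modules of shapes $2^i1^{2n-1-2i}$ for $0\le i\le n-1$, and $\varphi$ acts on the $i$th one by $w_i=1+(-1)^{n-i}(n-i)$.

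Let $G\in\mathcal V$ be the difference of the two sides of the asserted identity. It is alternating in $n+1$ letters, so it has no component with $i=n-1$. Hence $\prod_{i\le n-2}(\varphi-w_i)G=0$, and $w_0\cdots w_{n-2}\,G\in\varphi(\mathcal V)$. These $w_i$ satisfy $0<|w_i|\le n+1<p$, so $G$ vanishes on $A$.

(\ref{it:id2}). The first equality says that $[-,Y,c]$ is a derivation. Let $Y=y_1\wedge\dots\wedge y_{n-2}$ and $T=\ad([x_1,\dots,x_n]\wedge Y)$. Then
\[
\sum_i[\ad(X_i),\ad(x_i\wedge Y)]=nT+\sum_l\sum_i\ad\big(x_i\wedge y_1\wedge\dots\wedge[X_i,y_l]\wedge\dots\wedge y_{n-2}\big).
\]
By (\ref{it:id1}), each inner sum is $-T$. So the total is $2T$, which gives the remaining assertions.
\end{proof}

\begin{lem}\label{lem:null}
If $\lambda\in A^*$ is null, then $d\lambda$ is decomposable.
\end{lem}

\begin{proof}
Let $D=\ad(Y)$ with $Y=y_1\wedge\dots\wedge y_{n-1}$. Applying $D$ to $\lambda\wedge d\lambda=0$ gives $\lambda D\wedge d\lambda+\lambda\wedge d(\lambda D)=0$. Evaluating $\lambda\wedge d\lambda=0$ at $(Y,a,b)$ gives
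\[
(\lambda\wedge\lambda D)(a,b)=\sum_j\pm\lambda(y_j)\,\lambda([y_1,\dots,\widehat{y_j},\dots,y_{n-1},a,b]).
\]
By Lemma~\ref{lem:id} the right side is a 2-cocycle, so $\lambda D\wedge d\lambda=\lambda\wedge d(\lambda D)$. Therefore $\lambda D\wedge d\lambda=0$, which is the Pl\"ucker criterion.
\end{proof}

\subsection{Admissible subspaces}

\begin{defi}
A subspace $F\subset A^*$ is \textbf{admissible} if $\phi\wedge\psi$ is a 2-cocycle for all $\phi,\psi\in F$, that is, if $\psi\wedge d\phi=\phi\wedge d\psi$.
\end{defi}

Let $F$ be admissible with basis $\phi_1,\dots,\phi_r$, where $2\le r\le n$. Choose $e_1,\dots,e_r\in A$ dual to this basis. Put $\Phi=\phi_1\wedge\dots\wedge\phi_r$ and $\Phi_j=\Phi(e_j,-)$, so that $\phi_i\wedge\Phi_j=\delta_{ij}\Phi$.

\begin{lem}\label{lem:nf}
There are forms $\Theta_{ij}=\Theta_{ji}$ of degree $n-r+1$ with $d\phi_i=\sum_j\Phi_j\wedge\Theta_{ij}$.
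\end{lem}

\begin{proof}
For $\chi,\psi,\phi\in F$, the form $\chi\wedge\psi\wedge d\phi$ is skew in $\chi,\psi$ and symmetric in $\psi,\phi$. Hence it vanishes. It follows that $d\phi_i=\sum_j\Phi_j\wedge\Theta_{ij}+\Phi\wedge\eta_i$, where $\Theta_{ij}$ and $\eta_i$ are killed by contraction with $e_1,\dots,e_r$. Since $\phi_j\wedge d\phi_i=\Phi\wedge\Theta_{ij}$, we have $\Theta_{ij}=\Theta_{ji}$. The term $\Phi\wedge\eta_i$ can be absorbed into $\Theta_{ii}$.
\end{proof}

\begin{lem}\label{lem:sl2}
Let $G$ be a 3-Lie algebra and let $R:\Lambda^2G\to\fsl_2\subset\End(\K^2)$ be a representation, that is,
\begin{align}
[R(x,y),R(a,b)]&=R([x,y,a],b)+R(a,[x,y,b]),\label{eq:R1}\\
R([x,y,a],b)&=R(x,y)R(a,b)+R(y,a)R(x,b)+R(a,x)R(y,b).\label{eq:R2}
\end{align}
Then $R(x,G)$ is a Lie subalgebra for each $x\in G$. If it is $\fsl_2$ for some $x$, then the matrix entries of $R$ span $\zeta\wedge\langle\theta_1,\theta_2,\theta_3\rangle$ for some linearly independent $\zeta,\theta_1,\theta_2,\theta_3\in G^*$.
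\end{lem}

The proof is given in the Appendix.

\begin{pro}\label{pro:enlarge}
Let $F$ be admissible of dimension $r$, where $2\le r<n$. If $F$ contains no null functional, then $F$ lies in a larger admissible subspace.
\end{pro}

\begin{proof}
Let $G=F^\perp\subset A$. The restrictions of the $\Theta_{ij}$ to $G$ define a symmetric bilinear map $\Theta$ on $F$ with $\psi\wedge d\phi=\Phi\wedge\Theta(\phi,\psi)$. By assumption $\Theta(\chi,\chi)\ne0$ for $\chi\neq0$. For $Z=z_1\wedge\dots\wedge z_{n-r-1}$ with $z_i\in G$, let $\Theta_Z(\phi,\psi)$ be the 2-form obtained by contracting $\Theta(\phi,\psi)$ with $Z$.

The bracket $[a,b,c,Z,e_3,\dots,e_r]$ makes $A$ a 3-Lie algebra. By Lemma~\ref{lem:nf}, $G$ is a subalgebra of it, and $G$ acts on the plane $A/(\ker\phi_1\cap\ker\phi_2)$ by the matrices
\[
R(a,b)=\pm\begin{pmatrix}-\Theta_{12}&\Theta_{11}\\-\Theta_{22}&\Theta_{12}\end{pmatrix}(a,b,Z).
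\]
Suppose that $R(x,G)\ne\fsl_2$. A proper subalgebra of $\fsl_2$ fixes a line, so $\Theta(\chi,\chi)(x,-,Z)=0$ for some nonzero $\chi\in\langle\phi_1,\phi_2\rangle$. The radical of a nonzero alternating form of degree at least two has codimension at least two. Hence, for fixed $\chi$, the tuples $(x,z_1,\dots,z_{n-r-1})$ with this property form a set of codimension at least two. As $\chi$ varies in a projective line, we conclude that $R(x,G)=\fsl_2$ for generic $x$ and $Z$.

Lemma~\ref{lem:sl2} now gives $\Theta_Z(\phi_1,\phi_1)\wedge\Theta_Z(\chi,\chi)=0$ for $\chi\in\langle\phi_1,\phi_2\rangle$ and generic $Z$, hence for all $Z$. The basis of $F$ was arbitrary. So any two of the 2-forms $\Theta_Z(\phi,\psi)$, with $\phi,\psi\in F$, have zero product.

Fix a generic $Z$. The restrictions of $\Theta_{11},\Theta_{12},\Theta_{22}$, contracted with $Z$, span $\zeta\wedge\langle\theta_1,\theta_2,\theta_3\rangle$. A 2-form killed by this space is divisible by $\zeta$. Thus $\Theta_Z(\phi_i,\phi_j)=\zeta\wedge\theta_{ij}$ for all $i,j$, and $\theta_{11},\theta_{12},\theta_{22}$ are independent on $\ker\zeta$. Extend $\zeta$ to $A$. Choose $a\in G\cap\ker\zeta$ with $\theta_{11}(a)=\theta_{22}(a)=1$ and $\theta_{12}(a)=0$. For $j=1,2$ put
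\[
D_j=\ad(e_1\wedge\dots\wedge\widehat{e_j}\wedge\dots\wedge e_r\wedge a\wedge Z).
\]
By Lemma~\ref{lem:nf}, $\phi D_j\equiv c_j(\phi)\zeta \pmod F$ for $\phi\in F$. Here $c_j(\phi_i)=\pm\theta_{ij}(a)$, with a sign independent of $i$.

Take $\chi\in\ker c_j$ and $\phi\in F$ with $c_j(\phi)=1$. Applying $D_j$ to the 2-cocycle $\phi\wedge\chi$ shows that $\zeta\wedge\chi$ is a 2-cocycle. Since $c_1$ and $c_2$ are independent, their kernels span $F$. Hence $F+\K\zeta$ is admissible.
\end{proof}

\begin{pro}\label{pro:ext}
Let $F$ be admissible of dimension $n$. Then $\widehat A=A\oplus\K z$, with $z$ central and the bracket $[a_1,\dots,a_n]+\Phi(a_1,\dots,a_n)z$, is an $n$-Lie algebra.
\end{pro}

\begin{proof}
Let $X=x_1\wedge\dots\wedge x_{n-1}$ and $D=\ad(X)$. We must show that $d(\Phi(X,-))=\sum_i\phi_iD\wedge\Phi_i$. We have $\Phi(X,-)=(-1)^{n-1}\sum_j\Phi_j(X)\phi_j$, and now the $\Theta_{ij}$ are 1-forms. So the left side is $\sum_{i,j}\Phi_j(X)\,\Theta_{ij}\wedge\Phi_i$. On the other hand,
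\[
\phi_iD=\sum_j\Phi_j(X)\Theta_{ij}-\sum_{j,l}\Theta_{ij}(x_l)\,\Phi_j(x_1,\dots,x_{l-1},-,x_{l+1},\dots,x_{n-1}).
\]
The first sum reproduces the left side. The second contributes $\Phi$ times
\[
-\sum_{i,j,l}\Theta_{ij}(x_l)\,\Phi(e_j,x_1,\dots,x_{l-1},e_i,x_{l+1},\dots,x_{n-1}),
\]
which is zero because $\Theta_{ij}=\Theta_{ji}$.
\end{proof}

\subsection{Realizations by divided power series}

A \textbf{realization} of a Lie algebra $\mathfrak l$ is a homomorphism $D\mapsto\ul D$ to the vector fields $\sum f_i\partial_i$ on $\cO_r$ whose values at the origin span the tangent space. Its isotropy algebra consists of the $D$ for which $\ul D$ vanishes at the origin.

We use the standard theory of coinduction (\cite{Bla}, \cite[Vol.~I, Chapter 3]{Str}). Every subalgebra $\mathfrak l_0$ of codimension $r$ is the isotropy algebra of a realization. Any such realization identifies $\cO_r$ with $\mathrm{Hom}_{\mathfrak l_0}(U(\mathfrak l),\K)$. The module coinduced from a character of $\mathfrak l_0$ is free of rank one over this algebra.

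Let $B$ be an $n$-Lie algebra and $\lambda\in B^*$. Suppose that $d\lambda$ is nonzero and decomposable. Then $E=\lambda L(B)$ has dimension $n$, and $\lambda\in E$ if and only if $\lambda$ is null. The stabilizer $L_{(0)}\subset L(B)$ of the line $\K\lambda$ has codimension $r=n-1$ if $\lambda$ is null, and $r=n$ otherwise.

\begin{pro}\label{pro:real}
For every realization of $L(B)$ with isotropy algebra $L_{(0)}$, there is a linear map $\iota:B\to\cO_r$ such that $a\mapsto\iota(a)(0)$ is a nonzero multiple of $\lambda$ and the following hold.
\begin{enumerate}
\item If $r=n$, then $\iota$ is a homomorphism to $(\cO_n,J^{-1}\Jac)$ for some unit $J$. The functionals $\partial_i\iota(-)(0)$ form a basis of $E$, and $D\in L(B)$ acts as $\ul D$.
\item If $r=n-1$, then $\iota$ is a homomorphism to $(\cO_{n-1},\Wr)$. The functionals $\iota(-)(0)$ and $\partial_i\iota(-)(0)$ form a basis of $E$, and $D\in L(B)$ acts as $\ul D-\frac1{n-1}\dv\ul D$.
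\end{enumerate}
In both cases, the operator on $\cO_r$ attached to $\ad(X)$ is $\ad(\iota X)$.
\end{pro}

\begin{proof}
The map $a\mapsto(y\mapsto\lambda(ya))$, $y\in U(L(B))$, is an equivariant map from $B$ to the module coinduced from $\K\lambda$. After choosing a generator we get $\iota:B\to\cO_r$, with $D$ acting as $\ul D+f_D$. For $r=n$ the character is trivial and we take $f_D=0$. The claims about functionals follow from the fact that the value of $(\ul D+f_D)\iota(a)$ at the origin is $\lambda(Da)$.

Let $\Delta$ denote $\Jac$ or $\Wr$, according to the case. Then
\begin{equation}\label{eq:div}
\sum_j\Delta(g_1,\dots,(\ul D+f_D)g_j,\dots,g_n)=(\ul D+\dv\ul D+nf_D)\,\Delta(g_1,\dots,g_n).
\end{equation}
For $\mathbf a\in B^n$, the value $\Delta(\iota\mathbf a)(0)$ is a fixed nonzero multiple of $d\lambda(\mathbf a)$. Hence the series
\[
\iota([\mathbf a])\,\Delta(\iota\mathbf b)-\iota([\mathbf b])\,\Delta(\iota\mathbf a),\qquad \mathbf a,\mathbf b\in B^n,
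\]
vanish at the origin. By Eq.~\eqref{eq:div}, their span is stable under all $\ul D+\dv\ul D+(n+1)f_D$. Suitable operators of this kind lower the order of vanishing, so the span is zero. Thus $\iota([\mathbf a])=h\,\Delta(\iota\mathbf a)$ for a unit $h$.

If $r=n$, put $J=h^{-1}$. If $r=n-1$, we multiply $\iota$ by an $(n-1)$th root of $h$ and obtain $h=1$. Then Eq.~\eqref{eq:div} gives $(n-1)f_D=-\dv\ul D$. Finally, $\Delta$ takes an invertible value on $\iota(B)$. So a vector field (for $r=n$), or a first order operator (for $r=n-1$), is determined by its restriction to $\iota(B)$.
\end{proof}

\section{Existence of 2-cocycles of rank two}\label{S3}

We recall the results on modular Lie algebras that we need. Then we combine them with the quadratic relations \eqref{eq:quad} to find a 2-cocycle of rank two on every simple $n$-Lie algebra.

\subsection{Results on modular Lie algebras}

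\begin{thm}[\cite{Blo}]\label{thm:Block}
Let a Lie or associative algebra have nonzero product and no nonzero proper ideal stable under all derivations. Then it is isomorphic to $S\otimes\cO(k;\mathbf 1)$, with $S$ simple and $k\ge0$.
\end{thm}

\begin{thm}[\cite{PS,Str}]\label{thm:BWSP}
A simple Lie algebra $S$ is classical, of Cartan type, or a Melikyan algebra, and its algebra of outer derivations is solvable. If $S$ is not classical, it has a natural filtration $S=S_{(-\mu)}\supset S_{(-\mu+1)}\supset\cdots$, which is preserved by isomorphisms. The algebra $\gr S$ is a graded Melikyan algebra, or lies between $X(r;\m)^{(2)}$ and $X(r;\m)$ for some $X\in\{W,S,H,K\}$.
\end{thm}

For the statement on outer derivations see also \cite{BMP}. In the non-classical case $S_{(1)}\ne0$, and $\g=\gr S$ has the following properties.
\begin{itemize}
\item[(G1)] The $\g_0$-module $S^2\g_{-\mu}$ is irreducible. Indeed, either $\g_{-\mu}$ is a line, or it is the natural module of $\fsl$ or $\mathfrak{sp}$.
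\item[(G2)] There are nonzero $e_j\in\g_{j\mu}$, for $-1\le j\le2$, with $[e_i,e_j]=(j-i)e_{i+j}$ whenever $-1\le i+j\le2$. The ideal generated by $e_{-1}$ contains $\g_{<0}$.
\end{itemize}
For (G2), take $e_j=x_1^{j+1}\partial_1$ in type $W$ and in the Witt subalgebra of a Melikyan algebra. In types $S$ and $H$, take $e_j=x_1^{j+1}\partial_1-(j+1)x_1^jx_2\partial_2$, with $x_2$ conjugate to $x_1$ in type $H$. In type $K$, take the suitably normalized contact fields of $t^{j+1}$, where $t$ is the variable of degree two.

The next statement is a special case of the Recognition Theorem (\cite{Kac,Wil76,BGP}, see \cite[Vol.~I, Section 5.6]{Str}), combined with the normal forms of \cite{Wil80}.

\begin{thm}\label{thm:rec}
Let $L$ be a simple Lie algebra with a realization on $\cO_r$, where $2\le r<p$. Filter $L$ by the order of vanishing, so that $L=L_{(-1)}\supset L_{(0)}\supset\cdots$, and assume that $L_{(2)}\ne0$.
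\begin{enumerate}
\item If $L_{(0)}/L_{(1)}=\fgl_r$, then $L\cong W(r;\m)$ as a filtered algebra, for some $\m$.
\item If $L_{(0)}/L_{(1)}=\fsl_r$ and $r\geq3$, then $L\cong S(r;\m;J)^{(\infty)}$ as a filtered algebra, for some $\m$ and some $J$ as in \eqref{eq:J}.
\end{enumerate}
\end{thm}

The transitivity hypotheses of the general theorem hold here, since neither $\fsl_r$ nor the scalar matrices can act trivially on $L_{(1)}/L_{(2)}\neq 0$. The classical alternative is excluded, because the last nonzero term of the filtration consists of elements $c$ with $(\ad c)^2=0$.

\subsection{Ideals of the algebra of inner derivations}

For the rest of this section, $A$ is simple and $L=L(A)$. By Lemma~\ref{lem:id}, $L$ is perfect.

\begin{lem}\label{lem:nil}
A derivation of $A$ that commutes with $L$ is zero. An element of $L$ that is $\ad$-nilpotent on $L$ is nilpotent on $A$.
\end{lem}

\begin{proof}
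By Schur's lemma such a derivation is a scalar $c$, and then $(n-1)c=0$. For the second claim, apply the first to $D^{p^k}$ with $k$ large.
\end{proof}

\begin{lem}\label{lem:ideal}
Let $I$ be an ideal of $L$ and let $\cA\subset\End(A)$ be the unital associative algebra it generates. Then $\cA\cong\mathrm{Mat}_d(O_I)$, where $d$ is the dimension of any irreducible $I$-subquotient of $A$. The center $O_I$ is local and has no nonzero proper $L$-stable ideal. Moreover, $A$ is a free $O_I$-module of rank divisible by $d$.
\end{lem}

\begin{proof}
Let $V$ be an irreducible $I$-submodule of $A$. Let $A'$ be the largest $I$-submodule all of whose composition factors are isomorphic to $V$. Each $D\in L$ induces an $I$-linear map $A'\to A/A'$, which must be zero. So $A'=A$, and $V$ is the only simple $\cA$-module.

A nonzero $L$-stable ideal $\mathcal J$ of $\cA$ satisfies $\mathcal JA=A$. It is therefore not in the radical, and so it equals $\cA$. Now apply Theorem~\ref{thm:Block}. The Fitting ideals of the $O_I$-module $A$ are $L$-stable, so $A$ is free.
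\end{proof}

\begin{lem}\label{lem:sq}
Let $e,h,f$ be operators satisfying the relations of the standard basis of $\fsl_2$. If $e^2=0$, then $he=e$, $h^2=ef+fe$ and $h^3=h$.
\end{lem}

\begin{proof}
Successive commutators of $e^2=0$ with $f$ give $he+eh=0$, then $h^2=ef+fe$, and then $hf+fh=0$. Hence $he=e$ and $hf=-f$, so that $h^3=ef-fe=h$.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thm:exist}
For every simple $n$-Lie algebra $A$, the space $A^*$ contains an admissible subspace of dimension two.
\end{thm}

\begin{proof}
Let $\cI\subset S^2L$ be the kernel of the map $D\cdot D'\mapsto DD'+D'D\in\End(A)$. It is an $L$-submodule. By Eq.~\eqref{eq:quad}, it contains all the elements $\sum_i\ad(X_i)\cdot\ad(x_i\wedge Y)$.

Suppose that $0\ne\xi\in L^*$ is a common zero of $\cI$. By the Pl\"ucker criterion, $\xi\circ\ad$ is a decomposable $(n-1)$-form. By Lemma~\ref{lem:id}, a suitable contraction of it is a skew-symmetric 2-cocycle of rank two. So it suffices to find such a $\xi$, or else to exhibit the cocycle directly.

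\smallskip
\emph{Case 1: $O_I\ne\K$ for some ideal $I$.} Let $\chi$ be the character of $O_I$. Its kernel is not $L$-stable, so $\xi(D)=\chi([D,g])$ is nonzero for some $g\in O_I$. We have $[[DD',g],g]=2[D,g][D',g]$. Hence $\xi$ is a zero of $\cI$.

\smallskip
Now assume that $O_I=\K$ for all $I$. An abelian ideal consists of scalars, so it is zero by Lemma~\ref{lem:nil}. Let $I$ be a minimal ideal. By Theorem~\ref{thm:Block}, $I\cong S\otimes\cO(k;\mathbf1)$. If $\mathfrak m$ is the maximal ideal of $\cO(k;\mathbf1)$, then the ideal $S\otimes\mathfrak m$ of $I$ acts nilpotently on $A$ by Lemma~\ref{lem:nil}. But $I$ generates a matrix algebra, so $k=0$.

Thus the socle of $L$ is a direct sum of simple ideals, and the quotient of $L$ by the socle embeds into the sum of their algebras of outer derivations. This quotient is both solvable and perfect, hence zero. So $L=S\oplus L'$ with $S$ simple.

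\smallskip
\emph{Case 2: $S$ is not classical.} Extend the natural filtration of $S$ to $L$ by placing $L'$ in degree zero. By Lemma~\ref{lem:nil} and Engel's theorem, $A_{(0)}=\{a\in A\mid S_{(1)}a=0\}$ is nonzero. It is stable under $L_{(0)}$. Filter $A$ by $A_{(j)}=U(L)_{(j)}A_{(0)}$. By the Poincar\'e--Birkhoff--Witt theorem, $A_{(1)}=0$, and $\gr A$ is generated by $A_{(0)}$ under $\g_{<0}$.

We claim that every element of $(L/L_{(-\mu+1)})^*=\g_{-\mu}^*$ is a zero of $\cI$. If not, some element of $\cI$ has a nonzero image in $S^2\g_{-\mu}$, and this image annihilates $\gr A$. By (G1), $e_{-1}^2=0$ on $\gr A$. The elements $e=e_{-1}$, $h=-2e_0$, $f=-e_1$ form an $\fsl_2$-triple, and on $\gr A$ we have
\[
0=[e_2,e^2]=3(ef+fe).
\]
Lemma~\ref{lem:sq} gives $h^2=0$, then $h=0$, and then $e=0$. By (G2), $\g_{<0}$ acts trivially. So $A=A_{(0)}$, which is absurd since $S_{(1)}\neq0$.

\smallskip
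\emph{Case 3: $S$ is classical.} Let $e,h,f$ be the $\fsl_2$-triple of the highest root of $S$. It defines a $\mathbb Z$-grading $L=L_{-2}\oplus\dots\oplus L_2$ with $L_2=\K e$ and $L_{-2}=\K f$. As $p\ge5$, this is also the eigenspace decomposition of $\ad h$. Let $\xi\in L^*$ be the coefficient of $f$. For $q\in S^2L$ we have $(\ad e)^4q=24\,q(\xi)\,e^2$. So either $\xi$ is a zero of $\cI$, or $e^2=0$ on $A$.

In the latter event, Lemma~\ref{lem:sq} gives an eigenspace decomposition $A=A_{-1}\oplus A_0\oplus A_1$ for $h$, and $e:A_{-1}\to A_1$ is bijective. There is a wedge product $X$ of eigenvectors with $\ad(X)=e$. Since $\ad(X)$ kills the factors of $X$, none of them lies in $A_{-1}$. Since $n-1<p$, exactly two of them lie in $A_1$. Let $Z\in\Lambda^{n-3}A_0$ be the product of the other factors.

Let $\mathcal B(a,b)$ be the coefficient of $e$ in $\ad(a\wedge b\wedge Z)$. Then $\mathcal B$ is a nonzero skew-symmetric 2-cocycle, and its radical contains $A_{-1}\oplus A_0$. For $a,a'\in A_1$ we have $\ad(a\wedge a'\wedge Z)=\mathcal B(a,a')e$. Apply Eq.~\eqref{eq:coc} with $(x_1,\dots,x_n)=(a,a',a'',Z)$, where $a,a',a''\in A_1$, and with $b\in A_{-1}$. We obtain
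\[
\mathcal B(a',a'')\mathcal B(eb,a)+\mathcal B(a'',a)\mathcal B(eb,a')+\mathcal B(a,a')\mathcal B(eb,a'')=0.
\]
As $eb$ is an arbitrary element of $A_1$, this says that $\mathcal B\wedge\mathcal B=0$. So $\mathcal B$ has rank two.
\end{proof}

\section{The classification}\label{S4}

We first show that the algebras of Example~\ref{ex:list} are simple. Then we attach to an arbitrary simple algebra a space of quadratic forms, which turns out to be of one of three kinds. Finally we identify the algebra in each case.

\subsection{The four families}

\begin{pro}\label{pro:simple}
The algebras $W^n(\m)$, $SW^n(m)$ and $S^n(\m;J)$ are simple. We have $L(W^n(\m))\cong W(n-1;\m)$ and $L(S^n(\m;J))\cong S(n;\m;J)^{(\infty)}$. The dimension of $S^n(\m;J)$ lies between $p^{|\m|}-2$ and $p^{|\m|}$.
\end{pro}

\begin{proof}
In $W^n(\m)$ we have $[1,x_1,\dots,\widehat{x_i},\dots,x_{n-1},g]=\pm\partial_ig$. So a nonzero ideal contains $1$, and then it contains all monomials other than $x^{(\tau)}$. It also contains $[x_1,\dots,x_{n-1},x^{(\tau)}]=\pm n\,x^{(\tau)}$.

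In $SW^n(m)$, with standard basis $v_1,\dots,v_{n-1}$, we have $[v_1,\dots,v_{n-1},g]=\partial g$. So a nonzero ideal contains a constant vector, which we may take to be $v_1$. Then it contains all $\partial g$. For $g=x^{(\tau)}v_j$ it also contains $[v_1,\dots,v_{n-2},xv_{n-1},g]$, which is $-g$ or $-2g$.

For the last family, let $\cO'\subset\cO(n;\m)$ be spanned by the monomials other than $x^{(\tau)}$. It is a subalgebra under $\Jac$. The operators $\part$%
\unskip${}_i$ and $x_j\partial_i$ ($i\ne j$) are inner derivations of $\cO'$, each of the form $\ad(X)$ with a linear function among the factors of $X$. We have $x_j\partial_ix^{(\tau-\epsilon_j)}=-x^{(\tau-\epsilon_i)}$, and every other monomial in $\cO'$ is a partial derivative of a monomial in $\cO'$. It follows that $\cO'$ is perfect and is generated, as an ideal, by any nonzero linear function.

Filter by the order of vanishing. The graded algebra of $u\,\cO(n;\m)$ is $(\cO(n;\m),\Jac)$, so $\gr C\supset\cO'$. This gives the bounds on the dimension. Let $I\not\subset\K$ be an ideal of $C$. If $\gr I=\K$, then $I$ is a line killed by the perfect Lie algebra $L(C)$, and so $I=\K$. Otherwise $\gr I$ contains a linear function, and so $\gr I\supset\cO'$. Then $I$ has codimension at most one in the perfect algebra $C$, and $I=C$.

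Finally, $W(n-1;\m)$ acts on $W^n(\m)$ by the derivations $D-\frac1{n-1}\dv D$, and $S(n;\m;J)$ acts on $C$ by derivations. In both cases the inner derivations belong to the acting algebra and form a nonzero perfect ideal of it. The claim follows from the simplicity of $W(n-1;\m)$ and $S(n;\m;J)^{(\infty)}$.
\end{proof}

The next proposition characterizes $SW^n(m)$. The anchor used in its proof is that of a Filippov algebroid \cite{GM}.

\begin{pro}\label{pro:SW}
Let $A$ be simple. Suppose that $O=O_I\ne\K$ for some ideal $I$ of $L(A)$, and that $A$ has rank at least two over $O$. Then $A\cong SW^n(m)$ for some $m$.
\end{pro}

\begin{proof}
Define $\rho(X)\in\mathrm{Der}(O)$ by $[X,ga]=g[X,a]+\rho(X)(g)\,a$. Expanding $[Y,ga,g'b]$ in the two possible orders gives
\[
\big(\rho(Y\wedge ga)-g\rho(Y\wedge a)\big)(g')\,b\in Oa.
\]
We may take $a$ and $b$ to be different members of an $O$-basis, and such elements $a$ span $A$. So $\rho$ is $O$-multilinear. For $g\in O$ put $\xi_g=\rho(-)(g)$.

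By Lemma~\ref{lem:id}, $(a,b)\mapsto\rho(a\wedge b\wedge Y')$ is a 2-cocycle for each $Y'\in\Lambda^{n-3}A$. Replacing $b$ by $gb$ in Eq.~\eqref{eq:coc} yields $\sum_i\rho(X_i)(g)\,\rho(b\wedge x_i\wedge Y')=0$. That is,
\[
\xi_{g'}(Y,-)\wedge\xi_g=0,\qquad\forall g,g'\in O,\ Y\in\Lambda^{n-2}A.
\]
The maximal ideal of $O$ is not $L(A)$-stable, so some $\xi_g$ takes an invertible value. The displayed relation shows that $\xi_g=\phi_1\wedge\dots\wedge\phi_{n-1}$, where the $\phi_i$ are part of a basis of $\mathrm{Hom}_O(A,O)$. It also shows that every $\xi_{g'}$ is a multiple of $\xi_g$. Thus $\rho(X)=\xi_g(X)\,\partial$ for a single derivation $\partial$.

The space $\bigcap\ker\phi_i=\{a\mid\rho(a\wedge-)=0\}$ is an ideal of $A$, so it is zero. Hence $A\cong O^{\oplus(n-1)}$ and $\rho=\det\cdot\,\partial$. The algebra $O$ has no nonzero proper $\partial$-stable ideal. By the classification of generalized Witt algebras (\cite{Wil71}, \cite[Vol.~I, Chapter 3]{Str}), we can identify $O$ with $\cO(1;m)$ so that $O\partial=W(1;m)$. After rescaling one basis vector of $A$, we may assume that $\partial$ is the standard derivation.

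The bracket of $A$ and the bracket \eqref{eq:SW} now have the same anchor. Their difference is an alternating $O$-multilinear map of $n$ arguments on a free module of rank $n-1$. So it is zero.
\end{proof}

\subsection{The space of quadratic terms}

Let $A$ be simple and $L=L(A)$. We distinguish two cases.

\smallskip
\noindent\textbf{Case (W): $A$ has a null functional $\lambda$.} Put $B=A$ and $r=n-1$. The form $d\lambda$ is nonzero since $A$ is perfect, and it is decomposable by Lemma~\ref{lem:null}.

\smallskip
\noindent\textbf{Case (S): $A$ has no null functional.} By Theorem~\ref{thm:exist} and Proposition~\ref{pro:enlarge}, there is an admissible subspace of dimension $n$. Let $B=\widehat A$ be the algebra of Proposition~\ref{pro:ext}, let $\lambda$ be the coefficient of $z$, and put $r=n$. Then $d\lambda=\Phi$. We have $L(B)=L$, since a derivation with values in $\K z$ kills all brackets.

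\smallskip
In both cases Proposition~\ref{pro:real} gives a homomorphism $\iota:B\to\cO_r$, which is injective. In Case (W) this holds because $A$ is simple. In Case (S), $\iota(z)$ is a nonzero constant. A nonzero kernel would therefore be an ideal complementary to $\K z$ and contained in $\ker\lambda$, and this would force $d\lambda=0$.

We identify $B$ with its image, and we filter $B$ and $L$ by the order of vanishing. Then $\gr B$ is closed under $\Wr$ in Case (W) and under $\Jac$ in Case (S). It contains $1$ and the space $U$ of linear functions, and so it is stable under all $\partial_i$. Let $M\subset S^2U$ be its component of degree two.

Bracket $q,q'\in M$ with $r-2$ linear functions, and also with $1$ in Case (W). This shows that $M$ is closed under the operations
\begin{equation}\label{eq:M}
(q,q')\mapsto\partial_vq\,\partial_wq'-\partial_wq\,\partial_vq',\qquad v,w\in U^*.
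\end{equation}

\begin{lem}\label{lem:M}
Let $2\le\dim U<p$, and let $M\subset S^2U$ be closed under the operations \eqref{eq:M}. Suppose that $\partial_vM\ne0$ for all nonzero $v\in U^*$. Then $M=\K q$ with $q$ nondegenerate, or $M=\ell U$ with $0\neq \ell\in U$, or $M=S^2U$.
\end{lem}

The proof is given in the Appendix. Below, $\delta$ denotes evaluation at the origin, and $\delta_v$, $\delta_{vw}$ denote the functionals $g\mapsto\partial_vg(0)$, $g\mapsto\partial_v\partial_wg(0)$ on $B$. We write $\delta_i$, $\delta_{ij}$ for the coordinate directions. Note that
\begin{equation}\label{eq:inE}
\partial_v\partial_wM=0\quad\Longrightarrow\quad\delta_{vw}\in E\quad\text{in Case (W)},
\end{equation}
because $E=\langle\delta,\delta_1,\dots,\delta_r\rangle$. In Case (S), the same hypothesis gives $\delta_{vw}\in E=\langle\delta_1,\dots,\delta_n\rangle$, because $B$ contains the constants.

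\begin{lem}\label{lem:three}
In Case (W), the space $M$ satisfies the hypotheses of Lemma~\ref{lem:M}. In Case (S), we have $M=S^2U$.
\end{lem}

\begin{proof}
In Case (W), suppose that $\partial_vM=0$ with $v\neq0$. Differentiating the determinant $\Wr$ row by row and using Eq.~\eqref{eq:inE}, we get $d\delta_v\in\Lambda^nE=\K\,d\delta$. So some $\delta_v-c\delta$, which is nonzero, kills all brackets. This is impossible since $A$ is perfect.

In Case (S), suppose that the forms in $M$ have a common zero $v\neq0$, say the first coordinate direction. On $\ker\delta_1$, the form $d\delta_1$ is a multiple of $\delta_{11}\wedge\delta_2\wedge\dots\wedge\delta_n$. This vanishes on $\ker\delta_1$ because $\delta_{11}\in E$. So $\delta_1$ is a null functional on $A=B/\K$, which is a contradiction. Hence $M$ has no common zero, and Lemma~\ref{lem:M} leaves only $M=S^2U$.
\end{proof}

\begin{pro}\label{pro:small}
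In Case (W), the following hold.
\begin{enumerate}
\item\label{it:O} If $M=\K q$ with $q$ nondegenerate, then $A\cong O^n$.
\item\label{it:SW} If $M=\ell U$, then $A\cong SW^n(m)$ for some $m$.
\end{enumerate}
\end{pro}

\begin{proof}
(\ref{it:O}). A nonzero cubic whose partial derivatives all lie in $\K q$ would be the cube of a linear form, and then $q$ would have rank one. So $\gr A$ vanishes in degree three, and hence in all higher degrees. Thus $\dim A=n+1$, and the bracket $\Lambda^nA\to A$ is bijective.

For a basis $a_0,\dots,a_n$, consider the nondegenerate tensor $\sum_i(-1)^i[a_0,\dots,\widehat{a_i},\dots,a_n]\otimes a_i$. By Lemma~\ref{lem:id}, its skew part $s$ satisfies $s\wedge Y=0$ for all $Y\in\Lambda^{n-2}A$. So the tensor is symmetric, which means that $A\cong O^n$.

(\ref{it:SW}). Let $\ell=x_1$. Put $E_0=\langle\delta,\delta_2,\dots,\delta_r\rangle$, which has dimension $n-1$, and let $\Psi$ span $\Lambda^{n-1}E_0$. Differentiating $\Wr$ and using Eq.~\eqref{eq:inE}, we find
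\[
d\chi=\Psi\wedge\eta_\chi,\qquad\forall\chi\in E_0.
\]
Here, up to nonzero scalars, $\eta_\delta=\delta_1$ and $\eta_{\delta_j}\equiv\delta_{1j}\pmod E$. Since $x_1x_j\in M$ for all $j$, the linear map $E_0\to A^*/E_0$, $\chi\mapsto\eta_\chi$, is injective.

We have $\chi\ad(X)\equiv\Psi(X)\eta_\chi\pmod{E_0}$. So the stabilizer $N\subset L$ of $E_0$ has codimension one. Let $\chi_1,\dots,\chi_{n-1}$ be a basis of $E_0$, with dual vectors $e_1,\dots,e_{n-1}$. Let $X$ be obtained from $e_1\wedge\dots\wedge e_{n-1}$ by replacing $e_l$ with some $a\in E_0^\perp$. Then $\ad(X)$ acts on $E_0$ as a nonzero multiple of $\chi\mapsto\eta_\chi(a)\chi_l$. Hence $N$ maps onto $\fgl(E_0)$.

Let $I$ be the kernel of the realization of $L$ on $\cO_1$ with isotropy algebra $N$. Since $N/I$ is solvable, the image of $I$ in $\fgl(E_0)$ contains $\fsl(E_0)$. So $d=n-1\ge2$ in Lemma~\ref{lem:ideal}. By Proposition~\ref{pro:SW}, it remains to show that $O_I\ne\K$.

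Suppose that $O_I=\K$. All derivations of $\mathrm{Mat}_d(\K)$ are inner. So $A^*\cong E_0\otimes V$, with $E_0$ corresponding to $E_0\otimes v_0$ and each $D\in L$ acting in the form $D'\otimes1+1\otimes D''$. Then $E=\delta L$ equals $E_0\oplus\K(\delta\otimes v_1)$ for some $v_1$. The algebra $L_{(0)}$ preserves both $E$ and $\delta\otimes V$. So it fixes a line in $E/\K\delta$ that does not lie in $E_0/\K\delta$.

Equivalently, $L_{(0)}$ fixes a tangent line at the origin that does not lie in $\langle\partial_2,\dots,\partial_r\rangle$. But $L_{(0)}$ contains an element with linear part $\ad(1\wedge x_1^{(2)}\wedge x_3\wedge\dots\wedge x_r)=\pm x_1\partial_2$, and this fixes no such line.
\end{proof}

\subsection{The algebras $W^n(\m)$ and $S^n(\m;J)$}

\begin{pro}\label{pro:L}
Suppose that $M=S^2U$. Then, as a filtered algebra, $L$ is isomorphic to some $W(n-1;\m)$ in Case (W), and to some $S(n;\m;J)^{(\infty)}$ with $J$ as in \eqref{eq:J} in Case (S).
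\end{pro}

\begin{proof}
The realization of $L$ is faithful, by the formulas of Proposition~\ref{pro:real}. Put $\g=\gr L$. It contains the vector fields of all inner derivations of $\gr B$. In particular $\g_0$ contains all $x_j\partial_i$ with $i\neq j$, and so $\g_0\supset\fsl_r$.

In Case (S), $L$ preserves a volume form, so $\g_0=\fsl_n$. Moreover, $\gr B$ contains the cubic
\[
c=\Jac(x_1^{(2)},x_2^{(2)},x_3,\dots,x_{n-1},x_n^{(2)})=x_1x_2x_n.
\]
The element $\ad(c\wedge x_2^{(2)}\wedge x_3\wedge\dots\wedge x_{n-1})\in\g_2$ sends $x_n$ to $x_2^2x_n$.

In Case (W), the vector field of $\ad(x_1\wedge\dots\wedge x_r)$ is $\pm\sum x_i\partial_i$, so $\g_0=\fgl_r$. Moreover, $\gr B$ contains the cubic
\[
c=\Wr(x_1,\dots,x_{r-1},x_1^2,x_r^2)=\pm2x_1^2x_r.
\]
The element $\ad(x_1\wedge\dots\wedge x_{r-1}\wedge c)\in\g_2$ sends $x_r$ to $\pm2c$.

So $\g_2\ne0$ in both cases, and hence $\g_1\neq0$. Let $I\ne0$ be an ideal of $L$. Then $\gr I$ contains $\g_{-1}$, and therefore it contains $[\g_{-1},\g_1]$. The latter is an ideal of $\g_0$ that does not consist of scalars, so it contains $\fsl_r$. Thus $L/I$ is solvable. Since $L$ is perfect, $I=L$. Now Theorem~\ref{thm:rec} applies.
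\end{proof}

\begin{pro}\label{pro:A}
Suppose that we are in Case (W) and $L\cong W(n-1;\m)$, or in Case (S) and $L\cong S(n;\m;J)^{(\infty)}$, as filtered algebras. Then $A\cong W^n(\m)$ or $A\cong S^n(\m;J)$, respectively.
\end{pro}

\begin{proof}
Apply Proposition~\ref{pro:real} again, now to the standard realization of $L$ inside $W(r;\m)$. In Case (W), put $J=u=1$. In Case (S), the unit given by that proposition and the given $J$ both define $L$-invariant volume forms. So their ratio is constant, and we may rescale $\iota$ to make them equal. In both cases the bracket of $B$ is $J^{-1}\det\Gamma$, where $\Gamma$ is the matrix from Example~\ref{ex:det}.

Take $g_1,\dots,g_n\in B$ for which $\Gamma$ is invertible. The coefficients of the operators $\ad(g_1\wedge\dots\wedge\widehat{g_j}\wedge\dots\wedge g_n)$ are, up to sign, the cofactors of $\Gamma$ divided by $J$. By Proposition~\ref{pro:real}, they lie in $\cO(r;\m)$. Taking the determinant of the matrix of cofactors gives
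\[
(\det\Gamma)^{n-1}\in J^n\cO(r;\m).
\]
Raise this to the power $k$, where $k(n-1)\equiv1\pmod p$. Since the $p$th power of a unit is a nonzero constant, we get $\det\Gamma\in u^n\cO(r;\m)$. Therefore $[g_1,\dots,g_n]\in u\,\cO(r;\m)$.

Such tuples are Zariski dense in $B^n$. So $B'=[B,\dots,B]$ is contained in $u\,\cO(r;\m)$. We have $B=B'$ in Case (W), and $B=B'+\K$ in Case (S). Hence $B'$ is perfect, $\ad(\Lambda^{n-1}B')=L$, and $B'\subset C:=(u\,\cO(r;\m))^{(\infty)}$.

We next observe that $\ad(\Lambda^{n-1}C)\subset L$. In Case (W), this follows from Proposition~\ref{pro:simple}. In Case (S), it holds because $\ad(\Lambda^{n-1}C)$ is a perfect subalgebra of $S(n;\m;J)$. Consequently,
\[
C=[C,\dots,C]\subset LC=[B',\dots,B',C]\subset\ad(\Lambda^{n-1}C)B'\subset LB'\subset B'.
\]
So $B'=C$. In Case (W), this says that $A=W^n(\m)$. In Case (S), it gives $A\cong B/\K\cong C/(C\cap\K)$.
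\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed algebras are simple, by \cite{Fil85} for $O^n$ and by Proposition~\ref{pro:simple} for the others. By Lemma~\ref{lem:three} and Propositions~\ref{pro:small}, \ref{pro:L} and \ref{pro:A}, a simple algebra is isomorphic to $O^n$, $SW^n(m)$ or $W^n(\m)$ in Case (W). It is isomorphic to $S^n(\m;J)$ in Case (S).

We have $\dim O^n=n+1<p$ and $\dim SW^n(m)=(n-1)p^m$. These numbers distinguish the algebras $O^n$ and $SW^n(m)$ from each other and from all the rest. The families $W^n(\m)$ and $S^n(\m;J)$ are distinguished by their Lie algebras of inner derivations. In particular, each $S^n(\m;J)$ falls under Case (S), and each of the other algebras falls under Case (W).

Finally, isomorphisms of Lie algebras of Cartan type preserve the natural filtrations. So the last assertion follows from Propositions~\ref{pro:L} and~\ref{pro:A}.
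\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TP}]
Condition (1) says that we are in Case (W). We have just seen that this is equivalent to (3), and it implies (2) by Proposition~\ref{pro:real}.

Conversely, let $A\subset(\cO_{n-1},\Wr)$, and let $j$ be the least order of vanishing of an element of $A$. If $j\ge1$, then all brackets vanish to order greater than $j$. For $j=1$ this holds because $\Wr$ vanishes on linear functions. Since $A$ is perfect, we must have $j=0$. So evaluation at the origin is a nonzero functional on $A$, and its kernel is a subalgebra.
\end{proof}

\section*{Appendix: Proofs of Lemmas~\ref{lem:sl2} and~\ref{lem:M}}

\noindent\emph{Proof of Lemma~\ref{lem:sl2}.}
Put $\pi=R(x,-)$. Eq.~\eqref{eq:R1} with $a=x$ gives $[\pi y,\pi b]=\pi[x,y,b]$, so the image of $\pi$ is a subalgebra. Now assume that $\pi$ is onto, and let $K=\ker\pi$. Write $\langle-,-\rangle$ for the trace form. Taking the trace of Eq.~\eqref{eq:R2} gives
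\begin{equation}\label{eq:tr}
\langle R(x,y),R(a,b)\rangle+\langle R(y,a),R(x,b)\rangle+\langle R(a,x),R(y,b)\rangle=0,
\end{equation}
which holds for all four arguments. Taking $a,b\in K$ shows that $R(K,K)=0$. So for each $a\in K$ there is $T\in\End(\fsl_2)$ with $R(a,-)=T\pi$.

Put $s=\pi y$ and $t=\pi b$. By Eq.~\eqref{eq:R2}, $R([x,y,a],b)=s\,T(t)-T(s)\,t$. This matrix is traceless, so it equals $\frac12([s,Tt]-[Ts,t])$. By Eq.~\eqref{eq:R1}, it also equals $[s,Tt]-T[s,t]$. Therefore
\[
2T[s,t]=[Ts,t]+[s,Tt].
\]
So $T$ is a $\frac12$-derivation of $\fsl_2$ in the sense of Filippov \cite{Fil98}. Identifying the bracket of $\fsl_2$ with the vector product, this reads $2T+T^{\mathrm t}=\tr T$. As $p>3$, the operator $T$ is a scalar. Hence the radical $G_0$ of $R$ satisfies $K=G_0\oplus\K x$, and $\overline G=G/G_0$ has dimension four.

By Eq.~\eqref{eq:R1}, $G_0$ is stable under $L(G)$. The matrix entries of $R$ span a submodule $P\subset\Lambda^2\overline G^*$, on which $L(G)$ acts through the adjoint representation of $\fsl_2$. Since $p\ge5$, the module $S^2P$ is the sum of an invariant line and an irreducible module of dimension five. The equivariant map $S^2P\to\Lambda^4\overline G^*$ kills the line by Eq.~\eqref{eq:tr}. It kills the other summand because the target is one-dimensional.

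So $P$ is a three-dimensional space of decomposable 2-forms. Such a space is either $\zeta\wedge\overline G^*$ for some $\zeta$, or $\Lambda^2H$ for some hyperplane $H\subset\overline G^*$. The second possibility is excluded, since $R$ has no radical on $\overline G$. \hfill$\Box$

\bigskip

\noindent\emph{Proof of Lemma~\ref{lem:M}.}
Regard quadratic forms as symmetric maps $U^*\to U$. The hypothesis says that $M$ is closed under $\{q,q'\}_\alpha=q\alpha q'-q'\alpha q$ for all skew-symmetric $\alpha:U\to U^*$.

Suppose first that $M$ contains a nondegenerate $q$. If $\dim U=2$, then $M$ is a subalgebra of $S^2U\cong\fsl_2$ containing a semisimple element. It is a Cartan subalgebra, a Borel subalgebra or everything, and these are the three stated cases. If $\dim U\ge3$, then $M$ is an $\mathfrak{so}(q)$-submodule. Since $p>\dim U$ and $p\ge5$, the module $S^2U$ is the direct sum of $\K q$ and an irreducible module. So $M=\K q$ or $M=S^2U$.

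Suppose now that all elements of $M$ are degenerate. Choose $q\in M$ of maximal rank and $0\ne v\in\ker q$. Every $q'\in M$ satisfies $q'(v,v)=0$, since otherwise $q+tq'$ would have larger rank for generic $t$. Applying this to $\{q',q''\}_\alpha$ gives $\alpha(q'v,q''v)=0$ for all $\alpha$. So $Mv=\K\ell$ is a line. Choose $q_1\in M$ with $q_1v=\ell$.

If $q'\in M$ and $q'v=0$, then $q'\alpha\ell=\{q',q_1\}_\alpha v\in\K\ell$. The vector $\alpha\ell$ runs through $\ker\ell$, so $q'\in\ell U$. In particular $q\in\ell U$, and all elements of $M$ have rank at most two. The vector $v$ is isotropic for $q_1$ and is not in its kernel. So $q_1$ has rank two and is divisible by $q_1v=\ell$. This also shows that $\dim U\ge3$.

We have proved that $M=\ell U'$ for a subspace $U'\subset U$. By hypothesis, $U'+\K\ell=U$. Take $y,y'\in U'$ that are independent modulo $\ell$. Modulo $\ell y$ and $\ell y'$, the element $\{\ell y,\ell y'\}_\alpha$ is a nonzero multiple of $\alpha(y,y')\ell^2$. Hence $\ell\in U'$ and $M=\ell U$. \hfill$\Box$

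\end{document}
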